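# Eternal Quasi-Discrete Time Crystals in the Thue-Morse driven Lipkin-Meshkov-Glick model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Subharmonic oscillations of the Thue-Morse (TM) driven Lipkin-Meshkov-Glick model have been found numerically and interpreted as a prethermal "quasi-discrete time crystal" (quasi-DTC). We prove that in the thermodynamic limit, for sufficiently weak modulation $\epsilon$, the period-2 and period-4 quasi-DTCs never melt. No high-frequency limit or fine tuning is needed. For period 2, the staggered magnetization of every spin-coherent initial state stays within $O(|\epsilon|^{1/2})$ of its initial value for all time, and this exponent is optimal. The results follow from a Kolmogorov-Arnold-Moser (KAM) theorem for TM driving, which protects every nondegenerate elliptic cycle whose period is a power of two. Generalized Morse sequences protect cycles of any period. For $N$ spins, the oscillations last for at least $N^{1-o(1)}$ kicks.

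## I. Introduction

A periodically driven many-body system can respond at a multiple of the driving period, forming a discrete time crystal (DTC) [1]. All-to-all interactions stabilize this response without disorder. The kicked Lipkin-Meshkov-Glick (LMG) model supports period-doubling and higher-order DTCs [2,3], which correspond to resonance islands of its classical limit [4].

Aperiodic drives open new heating channels, but structured sequences can suppress them [5,6]. Anisur, Liu and Choudhury [7] modulated the kicks of the LMG model by the TM sequence. They found numerically that subharmonic oscillations survive for 500 periods, and explained this by an approximate Floquet description of a prethermal phase. The strongest rigorous bound that we know for interacting TM-driven systems is that of Mori *et al.* [8]. It gives a lifetime of at least $e^{c\ln^2\omega}$ at high driving frequency $\omega$. Stable temporal order under aperiodic driving has been obtained with dissipation [9]. Can it last forever in a closed TM-driven system?

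We prove that it can, in the model of Ref. [7]. The phase space contains closed curves that move aperiodically but stay in a thin band for all time. They act as barriers that confine the magnetization.

Section II introduces the model and its periodic cycles. Section III states and proves the stability theorems, first for $N\to\infty$ and then for finite $N$. Section IV suggests experimental tests, and Sec. V describes the limits of our results.

## II. Model and DTC cycles

One driving step acts on $N$ spins-1/2 as

$$
U_{J,\theta}=\exp\Big[-\frac{iJ}{2N}\Big(\sum_i\sigma_i^z\Big)^2\Big]\exp\Big[-\frac{i\theta}{2}\sum_i\sigma^x_i\Big],\qquad J>0. \tag{1}
$$

Initially all spins point along a unit vector $\mathbf S_0$. For $N\to\infty$ the magnetization $\mathbf S_t$ remains a unit vector and follows the kicked-top map [10]

$$
F_{J,\theta}=Z_J\circ R_\theta .
$$

Here $R_\theta$ is the rotation by $\theta$ about the $x$ axis, and $Z_J$ rotates $\mathbf S$ about the $z$ axis by the angle $2JS^z$. This map is analytic and preserves area on the sphere.

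We say that a point $\mathbf p$ lies on a **twist cycle of period $m$** of a map $F$ if $F^m(\mathbf p)=\mathbf p$ and, in some real-analytic coordinate $\zeta\in\mathbb C$ centered at $\mathbf p$,

$$
F^m(\zeta)=\zeta\, e^{i(\alpha+\beta|\zeta|^2)}+O(|\zeta|^4),\qquad \alpha,\beta\in\mathbb R,\quad\beta\neq0. \tag{2}
$$

This is the usual nondegeneracy condition for an elliptic orbit [11].

**Proposition 1.** *The pole $\hat{\mathbf z}$ lies on a twist cycle of period 2 of $F_{J,\pi}$ for every $J>0$. It lies on a twist cycle of period 4 of $F_{J,\pi/2}$ whenever*

$$
0<|\kappa|<1,\qquad \kappa=\cos2J+J\sin 2J. \tag{3}
$$

The linear stability condition $|\kappa|<1$ is known [10]. On $0<J<\pi/2$, $\kappa$ decreases from $1$ to $-1$. Thus (3) holds on this whole interval except at one point, $J\approx1.23$.

*Proof.* Use canonical coordinates $Q,P$ with $I=Q^2+P^2$ and

$$
S^x+iS^y=(Q+iP)\sqrt{1-I/4},\qquad S^z=1-I/2.
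$$

The rotation $R_\pi$ commutes with $Z_J$. Hence $F_{J,\pi}^2=Z_{2J}$, which has the form (2) with $\zeta=Q+iP$ and $\beta=-2J$.

Similarly $F_{J,\pi/2}^4=(Z_JY_J)^2$, where $Y_J=R_{-\pi/2}Z_JR_{\pi/2}$. The maps $Z_J$ and $Y_J$ are the time-one flows of

$$
J(S^z)^2=J-JI+\tfrac J4I^2,\qquad J(S^y)^2=JP^2-\tfrac J4P^2I .
$$

The conjugate map $Y_{J/2}Z_JY_{J/2}$ has linear part

$$
\begin{pmatrix}\kappa&-\gamma\sin2J\\ \sin 2J&\kappa\end{pmatrix},\qquad \gamma=\frac{1-\kappa^2}{\sin^22J}>0.
$$

This matrix rotates the ellipse $(Q,P)=(\sqrt\gamma\cos\phi,\sin\phi)$ by an angle $\vartheta$ with $\cos\vartheta=\kappa$. The map is odd, and its cubic terms are generated by the integral $K$ of the quartic Hamiltonians along the linear flow.

By (3), $e^{2i\vartheta}\ne1$ and $e^{4i\vartheta}\neq1$. One Birkhoff normalization step therefore removes all nonconstant harmonics of $K$. It leaves the form (2), with a twist coefficient that is a nonzero multiple of the average $\langle K\rangle$ over $\phi$. Using $\langle Q^4\rangle=3\gamma^2/8$, $\langle Q^2P^2\rangle=\gamma/8$ and $\langle P^4\rangle=3/8$, we find

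$$
\begin{aligned}
\langle K\rangle&=\frac J4\Big\langle\big[(Q+JP)^2+P^2\big]^2\Big\rangle-\frac18\int_{-J}^{J}\Big\langle P^2\big[(Q+vP)^2+P^2\big]\Big\rangle dv\\
&=\frac{J}{32}\Big[3\gamma^2+(1+6J^2)\gamma+5J^2+3J^4\Big]>0 .
\end{aligned}
$$

Squaring the map doubles the twist coefficient. ∎

## III. Thue-Morse driving and Eternal Quasi-DTC Dynamics

Work on TM driving has mostly concerned finite lifetimes. Yan, Moessner and Zhao [12] numerically found a lifetime $e^{c\ln^2(1/K)}$ in rotor chains with weak kicks of strength $K$. Sim [13] related such laws to the low-frequency spectrum of the drive. A recent study of disordered chains found that stronger interactions shorten the TM coherence time [14]. Even a single TM-driven qubit is eventually ergodic for almost every pair of gates [15].

KAM theory gives stability for all time under periodic or smooth quasiperiodic forcing [11,16]. It does not cover the TM sequence, whose spectrum is singular continuous and has full support [17]. For general aperiodic forcing one has finite-time barriers of Nekhoroshev type [18].

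**The sequences.** We treat the TM sequence as one of Keane's generalized Morse sequences [19]. Fix an even base $b$ and signs $w_0=1,w_1,\dots,w_{b-1}\in\{\pm1\}$ with zero sum. For $t$ with base-$b$ digits $t_j$, put $w_t=\prod_jw_{t_j}$. The TM sequence is the case $b=2$.

Given two maps $F_\pm$, the driven orbit is $\mathbf S_{t+1}=F_{w_t}(\mathbf S_t)$. The model of Ref. [7] is

$$
b=2,\qquad F_+=F_{J,\,2\pi/m},\qquad F_-=F_{J,\,2\pi(1-\epsilon)/m}. \tag{4}
$$

For $L$ a power of $b$, define the two *blocks*

$$
F^{[L]}_\pm=F_{\pm w_{L-1}}\circ\cdots\circ F_{\pm w_0}.
$$

A *partial block* consists of the first $t\le L$ steps of a block. Since $w_{qL+t}=w_qw_t$ for $0\le t<L$, the orbit observed every $L$ steps is driven by the pair $F_\pm^{[L]}$ with the same sequence $w$.

**Theorem 1 (eternal quasi-DTCs).** *Consider the model (4). The constants $C$ depend only on $J$.*

*(a) Let $m=2$ and $J>0$. For every $\mathbf S_0$ and every $\epsilon$,*

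$$
\sup_{t\ge0}\big|(-1)^tS^z_t-S^z_0\big|\le C|\epsilon|^{1/2}.
$$

*The exponent $1/2$ cannot be increased.*

*(b) Let $m=2$ and $J>0$, or let $m=4$ and $J$ satisfy (3). Then*

$$
\sup_{t\ge0}\big|\mathbf S_t-R_{2\pi t/m}\hat{\mathbf z}\big|\le C\rho,\qquad \rho=|\mathbf S_0-\hat{\mathbf z}|+|\epsilon|^{1/3}.
$$

In case (b), take any time window whose length is a multiple of $m$, however long. By Parseval's identity, a fraction $1-O(\rho^2)$ of the spectral power of $S^z$ lies exactly at the frequencies $\pm1/m$. Part (b) is a special case of the next theorem.

**Theorem 2 (robustness and general periods).** *Let $F$ be a real-analytic area-preserving diffeomorphism of the sphere, holomorphic on a complex neighborhood $\mathcal U$ of it. Let $\mathbf p$ lie on a twist cycle whose period $m$ divides a power of $b$. There is a constant $C$ with the following property. If $F_\pm$ are area-preserving diffeomorphisms of the sphere, holomorphic on $\mathcal U$ with $|F_\pm-F|\le\delta$ there, then*

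$$
\sup_{t\ge0}|\mathbf S_t-F^t(\mathbf p)|\le C\big(|\mathbf S_0-\mathbf p|+\delta^{1/3}\big).
$$

The order therefore survives static pulse errors, TM modulation of $J$, and small uniform fields that break the Ising symmetry.

### The renormalization step

The proof combines three known ideas:

- Prouhet's cancellation of polynomials by TM signs [20], which also underlies Ref. [8];
- Moser's use of the intersection property [11];
- renormalization by magnifying phase space near a resonance [21].

The new point is that the cancellation can be repeated indefinitely. Near a circle that turns once in $L$ steps the drive is effectively fast, so the two blocks agree up to a factor $e^{-c\ln^2L}$. Magnifying a neighborhood of that circle costs only a power of $L$. We recover the original problem with a much smaller perturbation.

Let $x\in\mathbb C/2\pi\mathbb Z$ and $y\in\mathbb C$, with the maximum norm. Define

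$$
T(x,y)=(x+y,y),\qquad D(d,r)=\{|\operatorname{Im}x|<d,\ |y|<r\},\qquad r_n=b^{-n/2},\qquad \mu_n=b^{-n^2/10}.
$$

We also write $T$ for the matrix of this linear map. A *winding curve* is a real simple closed curve that goes around the cylinder.

An **$(n,d)$-pair** consists of two maps $G_\pm=T+g_\pm$ with the following properties.

1. The $g_\pm$ are holomorphic on $D(d,r_n)$, real at real points, and bounded by $\mu_n$.
2. If a winding curve and its successive images under a finite word in $G_\pm$ all lie in $|y|<r_n$, then the curve meets its final image.

**Lemma 1.** *There is $n_*$, depending only on $b$, such that the following holds. Let $G_\pm$ be an $(n,d)$-pair with $n\ge n_*$ and $\frac12\le d\le1$. Put*

$$
L=b^n,\qquad r=r_n,\qquad n'=\lceil 11n/10\rceil,\qquad d'=d-6r.
$$

*Then there are an $(n',d')$-pair $G'_\pm$ and an injective holomorphic map $\Theta:D(d-5r,r/16)\to D(d,r)$, real at real points, such that:*

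*(i) $G_\pm^{[L]}\circ\Theta=\Theta\circ G'_\pm$ on $D(d',r_{n'})$;*

*(ii) every partial block of $G_\pm^{[L]}$ maps $\Theta(D(d',r_{n'}))$ into $D(d,r)$;*

*(iii) $\Theta$ takes winding curves to winding curves, and its Jacobian at real points is at least $1/(2L)$.*

*Proof.* Write $\mu=\mu_n$. Let $O^*(X)$ denote a quantity bounded by $L^CX$, with $C$ depending only on $b$. We take $n$ large throughout. Since $\mu=L^{-n/10}$, any $O^*(\mu)$ term is smaller than every fixed power of $1/L$.

For $1\le k\le5$ put

$$
\Omega_k=\{|\operatorname{Im}x|<d-kr,\ \ |Ly-2\pi|<r/k\}.
$$

On $\Omega_1$ we have $6/L<|y|<7/L<r/2$. Cauchy's estimate shows that the derivatives of $g_\pm$ are $O^*(\mu)$ there. On $\Omega_{k+1}$ we have $|\operatorname{Im}(ty)|<r/2$ for $0\le t\le L$. Consequently,

$$
\text{the } L^{-2}\text{-neighborhood of } T^t\Omega_{k+1}\text{ lies in }\Omega_k\qquad(0\le t\le L). \tag{5}
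$$

Split $g_\pm=\bar g\pm\tilde g$ into its common and modulated parts.

*Step 1: the common part.* Expand $\bar g=\sum_\ell\bar g_\ell(y)e^{i\ell x}$, where $|\bar g_\ell|\le\mu e^{-d|\ell|}$. Set

$$
u(x,y)=\sum_{0<|\ell|\le L/4}(e^{i\ell y}-T)^{-1}\bar g_\ell(y)\,e^{i\ell x}.
$$

In this sum $6/L<|\ell y|<7/4$ on $\Omega_1$, so $|e^{i\ell y}-1|\ge c/L$ for an absolute constant $c>0$. Hence $u=O^*(\mu)$ on $\Omega_1$, and its derivatives are $O^*(\mu)$ on $\Omega_2$. The omitted modes $|\ell|>L/4$ of $\bar g$ sum to $O^*(\mu e^{-\sqrt L/4})=O^*(\mu^2)$. Thus, on $\Omega_2$,

$$
u\circ T-Tu=\bar g-\bar g_0+O^*(\mu^2).
$$

The map $W=\mathrm{id}+u$ is injective on $\Omega_2$, because its derivative is close to the identity and the lift of $\Omega_2$ to $\mathbb C^2$ is convex. By (5) and the contraction principle, $W^{-1}$ is defined on $\Omega_3$ and equals $\mathrm{id}-u+O^*(\mu^2)$ there. For $z=(x,y)\in\Omega_4$, the maps $\hat G_\pm=W^{-1}G_\pm W$ are therefore defined and satisfy

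$$
\hat G_\pm(z)=Tz+\bar g_0(y)\pm\tilde g(z)+O^*(\mu^2). \tag{6}
$$

*Step 2: the modulated part.* Let $z\in\Omega_5$, and let $z_t$ be its orbit under the block $\hat G^{[L]}_\pm$. Then

$$
z_t=T^tz+\sum_{i<t}T^{t-1-i}(\hat G_{\pm w_i}-T)(z_i).
$$

By induction, using (5) and (6), $|z_t-T^tz|\le3L^2\mu$ and $z_t\in\Omega_4$ for all $t\le L$. Replacing $z_i$ by $T^iz$ inside $\bar g_0$ and $\tilde g$ costs $O^*(\mu^2)$. This gives

$$
\hat G_\pm^{[L]}(z)=T^Lz+\big(a_1(y),a_2(y)\big)\pm\sum_{t<L}w_t\psi(t)+O^*(\mu^2),
$$

where

$$
(a_1,a_2)=\sum_{t<L}T^t\bar g_0(y),\qquad \psi(t)=T^{L-1-t}\,\tilde g(x+ty,y).
$$

The functions $a_1,a_2$ are holomorphic and $O^*(\mu)$ on $|y|<r$.

Let $E$ be the unit shift in $t$. The signed sum factorizes as

$$
\sum_{t<L}w_t\psi(t)=\prod_{j<n}\Big(\sum_{i<b}w_iE^{ib^j}\Big)\psi\,(0).
$$

Since $\sum_{i<b}w_i=0$, the $j$th factor sends a function $\varphi$ to $\sum_iw_i\int_0^{ib^j}\varphi'(t+v)\,dv$. This is at most $b^{j+2}\sup|\varphi'|$. We use this bound for $j<k$ and the trivial factor $b$ for $j\ge k$, and obtain

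$$
\Big|\sum_{t<L}w_t\psi(t)\Big|\le L\,b^{k(k+1)/2}\sup_{[0,L]}|\psi^{(k)}|. \tag{7}
$$

The matrix $T^t$ is a polynomial in $t$. For complex $t$ within distance $\sqrt L/2$ of $[0,L]$,

$$
|\operatorname{Im}(x+ty)|<d-5r+r/5+7r/2<d.
$$

So $\psi$ is holomorphic there and bounded by $2L\mu$. Cauchy's estimate gives $|\psi^{(k)}|\le2L\mu\,k!\,2^kb^{-nk/2}$ on $[0,L]$. With $k=\lfloor n/2\rfloor$, the right side of (7) is at most $\mu\, b^{-n^2/8+O(n\ln n)}\le\mu^2$. Hence, on $\Omega_5$,

$$
\hat G^{[L]}_\pm(x,y)=\big(x+Ly+a_1(y),\ y+a_2(y)\big)+O^*(\mu^2). \tag{8}
$$

*Step 3: absence of drift.* Fix a real $y$ with $|Ly-2\pi|<r/5$. Apply property 2 to the image under $W$ of the circle at height $y$. Since $W$ is injective, this circle meets its image under $\hat G_+^{[L]}$. By (8), $a_2(y)=O^*(\mu^2)$.

Thus $a_2$ is $O^*(\mu)$ on the disc $|Ly-2\pi|<r/5$ and $O^*(\mu^2)$ on its real diameter. In a unit half-disc, the harmonic measure of the diameter at a point $v$ is

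$$
1-\frac2\pi\Big|\arg\frac{1+v}{1-v}\Big|.
$$

For $|v|\le\frac13$ this is at least $1-\frac4\pi\arctan\frac13>\frac12$. The maximum principle for $\ln|a_2|$ then yields

$$
a_2(y)=O^*(\mu^{3/2})\qquad\text{for }|Ly-2\pi|\le r/15. \tag{9}
$$

*Step 4: magnification.* Define $y'=Ly-2\pi+a_1(y)$. This is an $O^*(\mu)$ perturbation of an affine map, also in its derivative. It is therefore injective on $|Ly-2\pi|<r$, and each $|y'|<r/16$ has a preimage $y(y')$ in the disc of (9). Put

$$
\Theta(x,y')=W\big(x,y(y')\big).
$$

For large $n$ we have $r_{n'}\le L^{-11/20}<r/32$. By (8) and (9), the maps $G'_\pm=\Theta^{-1}G_\pm^{[L]}\Theta$ are defined on $D(d',r_{n'})$, and

$$
G'_\pm=T+O^*(\mu^{3/2})
$$

there. Since $\mu_{n'}=\mu^{1.21+o(1)}$, the error is at most $\mu_{n'}$.

Statement (i) holds by construction. Statement (ii) holds because the intermediate points are the $W(z_t)$ with $z_t\in\Omega_4$. Statement (iii) holds because $\Theta$ differs from $(x,(2\pi+y')/L)$ by $O^*(\mu)$, together with its first derivatives. Finally, (i)–(iii) and the injectivity of $\Theta$ transfer property 2 from $G_\pm$ to $G'_\pm$. ∎

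### Barriers

Put $n_0=n_*$ and $n_{j+1}=\lceil11n_j/10\rceil$. Increase $n_*$ so that $6\sum_jr_{n_j}\le\frac12$ and $\mu_*:=\mu_{n_*}<\frac14$.

**Proposition 2.** *Let $\Psi:(\mathbb R/2\pi\mathbb Z)\times(-2,2)\to S^2$ be an analytic embedding, and let $B_\pm$ be area-preserving diffeomorphisms of $S^2$. Suppose that $G_\pm=\Psi^{-1}B_\pm\Psi$ are defined for $|y|<1$ and extend holomorphically to $D(1,1)$, with $|G_\pm-T|\le\mu_*$. Removing the band $\Psi(|y|<\frac12)$ leaves two caps. No orbit driven by $B_\pm$ that starts in one cap ever enters the other.*

*Proof.* Call a winding curve in $|y|<\frac14$ a *loop*. A loop divides the sphere into two sides, each containing one cap. Its *lower side* is the one containing the circle $y=-\frac12$.

That circle is mapped into $-1<y<-\frac14$, which lies on the lower side of every loop. So whenever $B_\pm$ maps a loop to a loop, it maps lower side to lower side and upper side to upper side. Disjoint loops have strictly nested lower sides, with different areas. Area preservation therefore gives property 2, and $G_\pm$ is an $(n_0,1)$-pair.

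Now iterate Lemma 1. We obtain $(n_j,d_j)$-pairs $G_{j,\pm}$ with $d_j\ge\frac12$, and maps $\Theta_j$. Write

$$
D_j=D(d_j,r_{n_j}),\qquad L_j=b^{n_j},\qquad M_j=L_0\cdots L_{j-1},\qquad \Xi_j=\Theta_0\circ\cdots\circ\Theta_{j-1}.
$$

A partial block at level $j+1$ consists of complete level-$j$ blocks followed by a partial one. Induction with (i) and (ii) gives

$$
G_\pm^{[M_j]}\circ\Xi_j=\Xi_j\circ G_{j,\pm}\ \text{ on }D_j,\qquad\text{and all partial blocks of }G_\pm^{[M_j]}\text{ map }\Xi_j(D_j)\text{ into }D_0. \tag{10}
$$

In particular, the image under $\Xi_j$ of the circle $y=0$ is a loop, and it remains a loop for $M_j$ steps. An orbit that starts in a cap stays on its own side of this moving loop. It therefore avoids the other cap up to time $M_j$. Since $M_j\to\infty$, it avoids that cap forever. ∎

**Proof of Theorem 2.** Replacing $\zeta$ by $\bar\zeta$ if necessary, assume $\beta>0$. Let $\Lambda=qm$ be a large power of $b$. Choose $y_0\in[2\pi,4\pi)$ with $q\alpha+y_0\in2\pi\mathbb Z$, and define the chart $\Psi$ by

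$$
\zeta=\sqrt{\frac{y+y_0}{\beta q}}\;e^{ix},\qquad \bar\zeta=\sqrt{\frac{y+y_0}{\beta q}}\;e^{-ix}.
$$

For complex $(x,y)$ we treat $\zeta$ and $\bar\zeta$ as independent variables. On $D(4,2)$ both have modulus comparable to $q^{-1/2}$.

Every word of length $m$ in $F_\pm$ differs from $F^m$ by $O(\delta)$ on a fixed complex neighborhood of $\mathbf p$. By (2), it multiplies $\zeta$ and $\bar\zeta$ by

$$
e^{\pm i(\alpha+(y+y_0)/q)}\big(1+O(\eta)\big),\qquad \eta=q^{-3/2}+\delta q^{1/2}.
$$

It thus acts as

$$
(x,y)\mapsto\big(x+\alpha+(y+y_0)/q,\ y\big)+O(\eta).
$$

If $q\eta$ is small, orbits from $D(1,1)$ stay in $D(3,\frac32)$ during $q$ such words, and

$$
\Psi^{-1}F_\pm^{[\Lambda]}\Psi=T+O\big(q^{-1/2}+\delta q^{3/2}\big). \tag{11}
$$

Let $\rho=|\mathbf S_0-\mathbf p|+\delta^{1/3}$. The theorem is trivial unless $\rho$ is positive and small. The allowed values of $q$ form a geometric progression. Take the largest one with $q\le c\rho^{-2}$, where $c$ is a small constant. Then the error in (11) is at most $\mu_*$, and $\mathbf S_0$ lies in the disc $\beta q|\zeta|^2\le5$, inside the cap containing $\mathbf p$.

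By Proposition 2, at every multiple of $\Lambda$ the orbit lies in the small disc bounded by the circle $y=\frac12$. During the next block, this circle stays in $|y|<\frac32$ at all multiples of $m$. The disc keeps its small area, so at those times it stays in $\beta q|\zeta|^2<15$. Any other time is fewer than $m$ steps later. Hence $|\mathbf S_t-F^t(\mathbf p)|=O(q^{-1/2}+\delta)=O(\rho)$ for all $t$. ∎

**Proof of Theorem 1.** Part (b) follows from Proposition 1 and Theorem 2, with $\delta=O(|\epsilon|)$.

For (a) we may assume that $\epsilon\neq0$ is small. The vector $\tilde{\mathbf S}_t=R_\pi^t\mathbf S_t$ has $\tilde S_t^z=(-1)^tS^z_t$. It is driven by the pair $Z_J$ and $Z_JR_{-\pi\epsilon}$.

Let $\Lambda$ be the largest power of two with $|\epsilon|\Lambda^2\le c$, for a small constant $c$. For each $z_0\in\frac{\pi}{J\Lambda}\mathbb Z$ with $|z_0|\le1-\frac2{J\Lambda}$, use the chart

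$$
S^z=z_0+\frac{y}{2J\Lambda},\qquad S^x\pm iS^y=\sqrt{1-(S^z)^2}\;e^{\pm ix}.
$$

On $D(4,2)$, the moduli $|S^x\pm iS^y|$ are bounded below by a constant times $\Lambda^{-1/2}$. The rotation $R_{-\pi\epsilon}$ changes each spin component by $O(|\epsilon|)$, so it changes $x$ and $y$ by $O(|\epsilon|\Lambda)$. The map $Z_J$ adds $2Jz_0+y/\Lambda$ to $x$ and fixes $y$.

Orbits from $D(1,1)$ therefore stay in $D(3,\frac32)$ for $\Lambda$ steps. Both blocks equal $T+O(|\epsilon|\Lambda^2)$, uniformly in $z_0$. Proposition 2 places a barrier at every such $z_0$.

The barriers are $O(1/\Lambda)$ apart and come within $O(1/\Lambda)$ of $S^z=\pm1$. So $|\tilde S^z_t-\tilde S^z_0|=O(1/\Lambda)$ at multiples of $\Lambda$. Within a block, $\tilde S^z$ changes by at most $\pi|\epsilon|\Lambda$. Both quantities are $O(|\epsilon|^{1/2})$.

For optimality, take $\mathbf S_0=\hat{\mathbf y}$. Then $|\tilde S^z_t|\le\pi|\epsilon|t$, so the spin travels a distance at most $\pi|\epsilon|(t+2Jt^2)$ by time $t$. Thus $\tilde S^y\ge\frac12$ up to a time $t_1$ of order $|\epsilon|^{-1/2}$. Until then, every step with $w_t=-1$ moves $\tilde S^z$ by at least $\pi|\epsilon|/2$, always in the same direction. There are at least $(t_1-1)/2$ such steps, so $|\tilde S^z_{t_1}|$ is at least of order $|\epsilon|^{1/2}$. ∎

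The ordering of the kicks is essential. Let $m=2$ and $0<|\epsilon|<1$, and choose each kick by a fair coin toss. Up to null sets, a set invariant under $Z_J$ is a union of circles of latitude. If it is also invariant under $Z_JR_{-\pi\epsilon}$, it is symmetric about two different axes, so it has zero or full area. By Kakutani's random ergodic theorem [22], time averages equal space averages for independent compositions that have no nontrivial common invariant set. The time average of $(-1)^tS^z_t$ therefore vanishes for almost every ordering and almost every initial state.

### Quantum fluctuations

Let $S^z_N(t)$ be the expectation of $N^{-1}\sum_i\sigma_i^z$ after $t$ steps of the quantum evolution (1), with the kick angles of (4).

**Theorem 3 (finite $N$).** *In the setting of Theorem 1(b), let $\rho>0$. For all $N\ge2$ and $t\ge0$,*

$$
\big|S_N^z(t)-\cos(2\pi t/m)\big|\le C\rho+\frac{1+t}{N}\,e^{C'\sqrt{\ln N}} .
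$$

*Here $C$ depends only on $J$, while $C'$ depends on $J$, $\epsilon$ and $\mathbf S_0$.*

*Proof.* We may assume that $\rho$ is small. The state $\psi_t$ stays in the symmetric subspace. We use its Husimi probability density on the sphere,

$$
\mathcal Q_t(\mathbf S)=\frac{N+1}{4\pi}|\langle\mathbf S|\psi_t\rangle|^2,\qquad \mathbb E_t[f]=\int f\,\mathcal Q_t,
$$

where $|\mathbf S\rangle$ is a spin-coherent state.

*One step.* Write $z=S^z$, and let $\phi$ be the azimuth. The density is a linear combination of the functions

$$
e_{kl}=(1+z)^{(N+k+l)/2}(1-z)^{(N-k-l)/2}e^{i(k-l)\phi},
$$

where $k,l$ are eigenvalues of $\frac12\sum_i\sigma_i^z$. A beta integral gives $\mathbb E_t[z]=\frac N{N+2}S^z_N(t)$.

Ising evolution for a time $v$ multiplies the coefficient of $e_{kl}$ by $e^{-2iJv(k^2-l^2)/N}$. With $V=(1-z^2)\partial_z$ we have $Ve_{kl}=(k+l-Nz)e_{kl}$. This gives the standard exact equation

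$$
\partial_v\mathcal Q=-2Jz\,\partial_\phi\mathcal Q-\frac{2J}N\,\partial_\phi V\mathcal Q .
$$

Both $\partial_\phi$ and $V$ are smooth vector fields on the sphere. Differentiate $\int (f\circ Z_{(1-v)J})\,\mathcal Q$ with respect to $v$. The transport terms cancel, and we integrate the remaining term by parts twice. Since a kick rotates $\mathcal Q$ rigidly, we obtain

$$
\big|\mathbb E_{t+1}[f]-\mathbb E_t[f\circ F_{w_t}]\big|\le C\|f\|_{C^2}/N. \tag{12}
$$

*An almost conserved function.* Take $\Psi$ and $\Lambda$ from the proof of Theorem 2. Let $j$ be the first index with $\mu_{n_j}\le1/N$, so that $L_j\le e^{C'\sqrt{\ln N}}$. Write $r=r_{n_j}$.

In the chart $\Psi\circ\Xi_j$, let $f$ be a fixed smooth step function of $y/r$, with values in $[0,1]$, that varies only in $|y|\le r/4$. Extend it to the sphere by the constant 1 on the side of $\hat{\mathbf z}$ and by 0 on the other side.

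By (10), a block of $\Lambda M_j$ kicks changes $y$ by at most $\mu_{n_j}$ in this chart. It carries the circles $y=\pm r/2$ through loops, so it also preserves their sides. Therefore, on the whole sphere,

$$
\big|f\circ F_\pm^{[\Lambda M_j]}-f\big|\le C\mu_{n_j}/r\le CL_j/N. \tag{13}
$$

*Derivative bounds.* Let $\Phi$ be a partial block of $F_\pm^{[\Lambda M_j]}$. By (10) and the estimates preceding (11), the map $\Phi\circ\Psi\circ\Xi_j$ is holomorphic on $D_j$ and bounded in $\mathbb C^3$, uniformly in $j$ and $\Phi$. Its first two derivatives on the real band $|y|\le r/2$ are thus $O(r^{-2})=O(L_j)$.

Because $\Phi$ preserves area, Lemma 1(iii) bounds the Jacobian of this map from below by a constant times

$$
\prod_{i<j}(2L_i)^{-1}\ge L_j^{-20}.
$$

Here we used $\sum_{i<j}n_i\le10n_j$. The formulas for the derivatives of an inverse map now give

$$
\|f\circ\Phi^{-1}\|_{C^2}\le L_j^{C'}. \tag{14}
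$$

*Conclusion.* Let $f_t=f\circ\Phi^{-1}$, where $\Phi$ is the classical evolution from the last multiple of $\Lambda M_j$ to time $t$. Apply (12) and (14) at each kick, and (13) at the end of each block. This yields

$$
\mathbb E_t[f_t]\ge\mathbb E_0[f]-t\,L_j^{C'}/N .
$$

The function $f$ equals 1 on a neighborhood of $\mathbf S_0$ that does not depend on $N$. Hence $1-\mathbb E_0[f]$ is exponentially small in $N$.

At multiples of $\Lambda$, $f_t$ is supported on the lower side of a loop. As in the proof of Theorem 2, it is then supported within $O(\rho)$ of $R_{2\pi t/m}\hat{\mathbf z}$ at all times. Therefore

$$
|\mathbb E_t[z]-\cos(2\pi t/m)|\le C\rho+2\big(1-\mathbb E_t[f_t]\big).
$$

Since $|\mathbb E_t[z]-S^z_N(t)|\le2/N$, the theorem follows after enlarging $C'$. ∎

## IV. Potential Experimental Tests

The dynamics (1) can be implemented with atoms in an optical cavity or with trapped ions, as described in Ref. [7]. Our results suggest two comparisons on these platforms.

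The first uses the same two pulses in TM order and in random order, with $m=2$. At sufficiently weak modulation, the lifetime of the TM signal should grow at least almost linearly with $N$, until decoherence intervenes. The randomly ordered signal averages to zero even for $N\to\infty$.

The second concerns periods 3 and 6, which Ref. [7] found to be fragile under TM driving. Theorem 2 shows that any twist cycle of these periods is stable under a weak base-6 modulation, for example with signs $(+,-,-,+,+,-)$. Testing this requires only a different ordering of the pulses.

## V. Summary and Outlook

We have proved that the period-2 and period-4 quasi-DTCs of the TM-driven LMG model have infinite lifetime in the thermodynamic limit. This holds at fixed, sufficiently weak modulation, for an open set of initial states, and under small analytic perturbations of the collective dynamics. For $N$ spins, the lifetime is at least $Ne^{-O(\sqrt{\ln N})}$.

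The results have three limitations.

- The constants produced by the proof are very large. The theorems establish that the phase exists, but they do not locate its boundary or certify the values of $\epsilon$ simulated in Ref. [7].
- Confinement uses the two-dimensional phase space of a collective spin. We make no claim about perturbations that break permutation symmetry. There is no conflict with eventual ergodicity at fixed $N$, as proved for one qubit in Ref. [15].
- Periods 3 and 6 under the TM sequence itself remain open. Our base-6 result for these periods assumes a twist cycle, which we have verified in the LMG model only for periods 2 and 4.

On the last point, no TM block has a length divisible by three, and $\big|\sum_{t<2^n}w_te^{2\pi it/3}\big|=3^{n/2}$ grows with $n$. This suggests an arithmetic origin for the observed fragility, although it does not prove melting. It is also open whether the finite-size lifetime grows faster than every power of $N$.
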